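\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[all]{xy}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\ra}{\rightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\sss}{\mathcal S}
\newcommand{\rrr}{\mathcal R}
\newcommand{\zzz}{\mathcal Z}
\newcommand{\hhh}{\mathcal H}
\newcommand{\p}{\mathrm{p}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\sh}{\langle 1\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
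\DeclareMathOperator{\thick}{\mathsf{thick}}

\numberwithin{equation}{section}

\begin{document}

\title[SMC reduction and SMS reduction]{A short proof of Jin's theorem on \\ simple-minded reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin proved that, for a non-positive Calabi-Yau triple, the singularity category of the reduction at part of the simple-minded collection (SMC) is triangle equivalent to the simple-minded system (SMS) reduction of the singularity category. We give a short proof, in which full faithfulness and density both come from one minimal truncation triangle. It needs no equivalence of Buchweitz type, no Serre duality in the singularity category and no theory of simple-minded systems. It also shows that the functorial finiteness hypothesis of the theorem can be dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

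Reduction replaces a triangulated category by a smaller one, so that its generators can be studied by induction. For projective-like generators there are silting reduction and the Calabi-Yau (= CY) reduction of Iyama and Yoshino \cite{IYo}. Iyama and Yang \cite{IYa1} proved that passing to cluster categories turns the first into the second. For simple-like generators, Coelho Sim\~oes and Pauksztello \cite{CSP} introduced the reduction of simple-minded systems (= SMSs). Jin \cite{J} introduced the reduction of simple-minded collections (= SMCs), and his main theorem relates these two through singularity categories.

The aim of this paper is to give a short proof of that theorem. Let $(\T,\T^{\p},\sss)$ be a $(-d)$-CY triple with $d\ge0$ (Definition \ref{Def:CY}), and let $\T_{\sg}=\T/\T^{\p}$ be its \emph{singularity category}. For a subset $\rrr$ of the SMC $\sss$, put
\[ \U=\T/\thick(\rrr),\qquad \U^{\p}=\T^{\p}\cap\thick(\rrr)^{\perp},\qquad \U_{\sg}=\U/\U^{\p}. \]
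The category $\U$ is the \emph{SMC reduction} of $\T$. The \emph{SMS reduction} of $\T_{\sg}$ is
\[ (\T_{\sg})_{\rrr}=\{X\in\T_{\sg}\mid \Hom_{\T_{\sg}}(\rrr[i],X)=0=\Hom_{\T_{\sg}}(X,\rrr[-i])\text{ for }0\le i\le d\}, \]
with the shift and the triangles of \cite{CSP}, which are recalled in Section \ref{Section:recipe}.

\begin{Thm}[Theorem \ref{Thm:main}]\label{Thm:intro}
For every subset $\rrr$ of $\sss$, there is a triangle equivalence $\U_{\sg}\simeq(\T_{\sg})_{\rrr}$.
\end{Thm}

This is \cite[Theorems 1.5 and 6.4]{J}, where $\Filt(\rrr)$ is also assumed to be functorially finite in $\T$. As in \cite{J}, we realize $\U$ as a subcategory $\zzz$ of $\T$ and restrict the quotient functor $\pi:\T\ra\T_{\sg}$ to it.
\[ \xymatrix@C=3.5pc{ \U \ar[d] & \zzz \ar[l]_{\simeq} \ar@{^{(}->}[r] \ar[d] & \T \ar[d]^{\pi} \\
\U_{\sg} \ar[r]^{\simeq} & (\T_{\sg})_{\rrr} \ar@{^{(}->}[r] & \T_{\sg} } \]

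The proof in \cite{J} shows that both sides are generated by an SMS and then compares morphisms between generators. This takes considerable preparation. One needs an equivalence of Buchweitz type \cite[Theorem 4.5]{J}, based on \cite{IYa2}, and a description of the heart as a module category over a silting subcategory \cite[Section 4.2]{J}. One also needs to know that the reduced triple is again CY \cite[Theorem 6.1]{J}, and that $(\T_{\sg})_{\rrr}$ is triangulated and inherits an SMS \cite[Theorems 4.1, 5.1 and 6.6]{CSP}. Parts of this preparation have since been reproved: SMC reduction by Coelho Sim\~oes, Pauksztello and Zvonareva \cite[Appendix]{CSPP}, and the CY property and the SMS of $\T_{\sg}$ by Fedele \cite{F}. Zhang \cite{Z} gave a module-theoretic version of the equivalence for self-injective algebras. We know of no second proof for general CY triples.

Our proof uses none of these results and does not look at generators of the two sides. By a minimal truncation, any object $X$ can be moved to an object $X^{-}$ in negative degrees, or to an object $X^{+}$ in positive degrees, without changing it in $\T_{\sg}$. Two observations then give the equivalence.
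\begin{itemize}
\item For $X,Y\in\zzz$, these moves are isomorphisms already in $\U_{\sg}$, and $\pi$ is bijective on $\Hom_{\T}(X^{+},Y^{-})$. This gives full faithfulness.
\item For $X\in(\T_{\sg})_{\rrr}$, the object $(X^{+})^{-}$ lies in $\zzz$. This gives density.
\end{itemize}
That $(\T_{\sg})_{\rrr}$ is triangulated comes out as a consequence.

The auxiliary statements in Sections \ref{Section:SMC} and \ref{Section:sg} have counterparts in \cite{J}, which we indicate there, and we prove all of them. Computing morphisms of $\T_{\sg}$ by truncating far enough is also the method of \cite[Theorem A]{F}. Our contributions are the two arguments above and a direct proof of Proposition \ref{Prop:trunc}, which replaces \cite[Section 4.2]{J}. Beyond general facts on triangulated and Krull-Schmidt categories, we quote only Wakamatsu's lemma and the $t$-structure of an SMC.

\section{Preliminaries}

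\subsection{Notation}

We fix a field $k$ and write $D=\Hom_k(-,k)$. Subcategories are full and closed under isomorphisms. Let $\X$ and $\Y$ be classes of objects in a triangulated category $\T$. Then $\X\ast\Y$ consists of the objects $M$ admitting a triangle $X\ra M\ra Y\ra X[1]$ with $X\in\X$ and $Y\in\Y$. We write $\Filt(\X)$ for the extension closure of $\X\cup\{0\}$, $\thick(\X)$ for the thick closure of $\X$, and $\X^{\perp}$, ${}^{\perp}\X$ for the orthogonals with respect to $\Hom_{\T}$. The symbol $\X[{\ge}0]$ means $\bigcup_{i\ge0}\X[i]$, and similarly for other inequalities.

If $\T$ is Hom-finite and Krull-Schmidt, the following facts are standard.
\begin{itemize}
\item[(K1)] Every morphism is the direct sum of an isomorphism and a radical morphism. Here $a:Y\ra P$ is \emph{radical} if $1-ac$ is invertible for all $c:P\ra Y$.
\item[(K2)] Let $\X$ be closed under extensions and summands. An object with a right $\X$-approximation has a minimal one, and the cone of a minimal one lies in $\X^{\perp}$ (Wakamatsu's lemma, \cite[Lemma 2.1]{Jo}).
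\end{itemize}

Both Verdier quotients of $\T$ will be handled by the following familiar criterion.

\begin{Lem}\label{Lem:Verdier}
Let $\N$ be a thick subcategory of $\T$ and let $X,Y\in\T$. Suppose that each morphism from an object of $\N$ to $Y$ factors through some $N'\in\N$ with $\Hom_{\T}(X,N')=0$ (resp. $\Hom_{\T}(X,N'[1])=0$). Then $\Hom_{\T}(X,Y)\ra\Hom_{\T/\N}(X,Y)$ is injective (resp. surjective).
\end{Lem}

\begin{proof}
A morphism which vanishes in $\T/\N$ factors through an object of $\N$, hence through some $N'$. This gives injectivity.

For surjectivity, take a fraction $s^{-1}f$, where $f:X\ra Y_1$ and $N\ra Y\xra{s}Y_1\ra N[1]$ is a triangle with $N\in\N$. Factor $N\ra Y$ through $N'$ and form a triangle $N'\ra Y\xra{t}Y_2\ra N'[1]$. Then $t=rs$ for some $r:Y_1\ra Y_2$. As $\Hom_{\T}(X,N'[1])=0$, we have $rf=tg$ for some $g:X\ra Y$. So $s^{-1}f=t^{-1}rf=g$ in $\T/\N$.
\end{proof}

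\subsection{Simple-minded collections and Calabi-Yau triples}

Let $\T$ be a $k$-linear Hom-finite Krull-Schmidt triangulated category. A set of objects $\sss$ is an \emph{SMC} if $\thick(\sss)=\T$ and, for all $S,S'\in\sss$, we have $\Hom_{\T}(S,S'[{<}0])=0$ and $\dim_k\Hom_{\T}(S,S')=\delta_{S,S'}$. In this case
\[ \T^{\le0}=\Filt(\sss[{\ge}0])={}^{\perp}\sss[{<}0],\qquad \T^{\ge0}=\Filt(\sss[{\le}0])=\sss[{>}0]^{\perp} \]
form a bounded $t$-structure. Its heart $\hhh=\Filt(\sss)$ is a length category with simple objects $\sss$. See \cite{A} and \cite[Proposition 5.4]{KY}; for infinite $\sss$, take the union over its finite subsets. We put $\T^{\le n}=\T^{\le0}[-n]$ and $\T^{\ge n}=\T^{\ge0}[-n]$, and write $\tau^{\le n}$, $\tau^{\ge n}$ and $\h^n$ for the truncation and cohomology functors.

For $\rrr\subset\sss$, the category $\hhh_{\rrr}=\Filt(\rrr)$ is a Serre subcategory of $\hhh$. So $\thick(\rrr)$ consists of the objects whose cohomologies all lie in $\hhh_{\rrr}$. In particular it is closed under truncations, and it meets $\T^{\le0}$ in $\Filt(\rrr[{\ge}0])$ and $\T^{\ge0}$ in $\Filt(\rrr[{\le}0])$.

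\begin{Def}[{\cite[Definition 4.1]{J}}]\label{Def:CY}
Let $\T^{\p}$ be a thick subcategory of $\T$, let $\sss$ be an SMC and let $d\ge0$. Then $(\T,\T^{\p},\sss)$ is a \emph{$(-d)$-CY triple} if the following hold.
\begin{itemize}
\item[(CY1)] $\Hom_{\T}(X,P)\cong D\Hom_{\T}(P,X[-d])$, naturally in $X\in\T$ and $P\in\T^{\p}$.
\item[(CY2)] For all $n$, we have $\T={}^{\perp}(\T^{\le n})\ast\T^{\le n}=\T^{\ge n}\ast(\T^{\ge n})^{\perp}$, and both ${}^{\perp}(\T^{\le n})$ and $(\T^{\ge n})^{\perp}$ are contained in $\T^{\p}$.
\end{itemize}
\end{Def}

The decompositions in (CY2) are the shifts of the two co-$t$-structures $({}^{\perp}\sss[{\ge}0],{}^{\perp}\sss[{<}0])$ and $(\sss[{\ge}0]^{\perp},\sss[{<}0]^{\perp})$ required in \cite{J}. The definition is invariant under passing to $\T^{\rm op}$, so we may argue by duality.

\subsection{The shift and the triangles of a reduction}\label{Section:recipe}

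We recall the construction of \cite[Definitions 4.2 and 4.4]{CSP} in a form which applies to both $\T$ and $\T_{\sg}$. Let $\C$ be a triangulated category and $\rrr$ a set of objects. We call an additive subcategory $\V$ \emph{admissible} if
\[ \Hom_{\C}(\rrr,\V)=0=\Hom_{\C}(\rrr[1],\V)\qquad\text{and}\qquad \V\ast\V[1]\subset\Filt(\rrr)\ast\V. \]
Each $M\in\V\ast\V[1]$ then has a triangle
\begin{equation}\label{eq:tilde}
H\ra M\xra{\eta_M}\wt M\ra H[1]\qquad\text{with } H\in\Filt(\rrr),\ \wt M\in\V.
\end{equation}
By the two vanishing conditions, the maps
\[ \Hom_{\C}(H',H)\ra\Hom_{\C}(H',M),\qquad \Hom_{\C}(\wt M,V)\ra\Hom_{\C}(M,V) \]
are bijective for $H'\in\Filt(\rrr)$ and $V\in\V$. The first bijection shows that $H\ra M$ is a minimal right $\Filt(\rrr)$-approximation, as \cite{CSP} requires. The second shows that $M\mapsto\wt M$ is a functor for which $\eta$ is natural. It also shows that other choices of \eqref{eq:tilde} give a naturally isomorphic functor, compatibly with $\eta$.

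The \emph{shift} of $\V$ is $X\sh=\wt{X[1]}$. Given $f:X\ra Y$ in $\V$, choose a triangle $X\xra{f}Y\xra{g}M\xra{h}X[1]$ in $\C$. The \emph{standard triangle} of $f$ is
\[ X\xra{f}Y\xra{\eta_Mg}\wt M\xra{\wt h}X\sh. \]
By functoriality, isomorphic arrows have isomorphic standard triangles. The \emph{triangles} of $\V$ are the sequences isomorphic to standard ones. We do not assume that they satisfy the axioms of a triangulated category.

\section{SMC reductions of Calabi-Yau triples}\label{Section:SMC}

From now on, $(\T,\T^{\p},\sss)$ is a $(-d)$-CY triple and $\rrr$ is any subset of $\sss$. This section realizes $\U=\T/\thick(\rrr)$ as the subcategory
\[ \zzz=\rrr[{\ge}0]^{\perp}\cap{}^{\perp}\rrr[{\le}0] \]
of $\T$, which is closed under extensions and summands. By (CY1), we have
\[ \U^{\p}=\T^{\p}\cap\thick(\rrr)^{\perp}=\T^{\p}\cap{}^{\perp}\thick(\rrr). \]
So $\U^{\p}$ is a thick subcategory of $\T$ contained in $\zzz$.

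\begin{Prop}\label{Prop:Z}
\begin{enumerate}[\rm(1)]
\item The subcategory $\zzz$ of $\T$ is admissible.
\item The functor $\zzz\ra\U$ is an equivalence. It identifies the shift and the triangles of $\zzz$ with those of $\U$.
\item For $M\in\zzz\ast\zzz[1]$, we have $\wt M\in\U^{\p}$ if and only if $M\in\U^{\p}$.
\end{enumerate}
\end{Prop}

Parts (1) and (2) correspond to \cite[Theorem 3.1 (1) and Proposition 3.6]{J}. In (1), we obtain $\hhh$-approximations as in the proof of \cite[Theorem 2.4]{CSPP} and use Wakamatsu's lemma as in \cite[Lemma 3.4]{J}.

\begin{proof}
(1) The vanishing conditions are clear. Let $M\in\zzz\ast\zzz[1]$, so that
\begin{equation}\label{eq:M}
M\in\rrr[{>}0]^{\perp}\cap{}^{\perp}\rrr[{\le}0].
\end{equation}
By (CY2), there is a right $\T^{\ge0}$-approximation $M'\ra M$. Then $\tau^{\le0}M'\ra M$ is a right $\hhh$-approximation. Its restriction to the largest subobject lying in $\hhh_{\rrr}$ is a right $\hhh_{\rrr}$-approximation. Hence there is a minimal right $\hhh_{\rrr}$-approximation $H\ra M$. Let $W$ be its cone.

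By \eqref{eq:M}, any morphism $N\ra M$ with $N\in\Filt(\rrr[{\ge}0])$ factors through $\h^0(N)\in\hhh_{\rrr}$. So $H\ra M$ is also a minimal right $\Filt(\rrr[{\ge}0])$-approximation, and $W\in\rrr[{\ge}0]^{\perp}$ by (K2). Both $M$ and $H[1]$ lie in ${}^{\perp}\rrr[{\le}0]$, so $W$ does too. Thus $W\in\zzz$.

(2) Let $X,Y\in\zzz$. A morphism $N\ra Y$ with $N\in\thick(\rrr)$ vanishes on $\tau^{\le0}N$, so it factors through $N'=\tau^{\ge1}N$. Both $N'$ and $N'[1]$ lie in $\Filt(\rrr[{\le}0])\subset X^{\perp}$. By Lemma \ref{Lem:Verdier}, the functor $\zzz\ra\U$ is fully faithful.

Each $\eta_M$ is invertible in $\U$. So the essential image of $\zzz$ is closed under cones by (1), and under cocones by duality. It contains $\sss$, since $\sss\setminus\rrr\subset\zzz$ and the objects of $\rrr$ vanish in $\U$. As $\T$ is the extension closure of the shifts of $\sss$, the functor is dense.

Finally, $\eta_{X[1]}:X[1]\ra X\sh$ is a natural isomorphism in $\U$, and $\eta$ identifies the standard triangle of $f$ with the image of a triangle of $\T$ starting with $f$. Every triangle of $\U$ is isomorphic to such an image, because $\zzz\ra\U$ is full and dense.

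(3) If $M\in\U^{\p}\subset\zzz$, then $\wt M\cong M$. If $\wt M\in\U^{\p}$, then $\Hom_{\T}(\wt M,H[1])=0$, so \eqref{eq:tilde} splits and $H$ is a summand of $M$. But $\Hom_{\T}(M,H)=0$ by \eqref{eq:M}. Hence $H=0$ and $M\cong\wt M$.
\end{proof}

Thus $\zzz$ is a triangulated category with thick subcategory $\U^{\p}$, and we identify $\U_{\sg}$ with $\zzz/\U^{\p}$. By (3), this is the localization of $\zzz$ at the morphisms whose cone \emph{in $\T$} lies in $\U^{\p}$.

\section{Singularity categories and minimal truncations}\label{Section:sg}

This section provides the two tools for the main proof. The first moves an object into negative or positive degrees. Compare \cite[Proposition 4.12 and Lemma 6.3]{J}; our proof is the argument of Nakayama's lemma.

\begin{Prop}\label{Prop:trunc}
Every $X\in\T$ admits triangles
\[ P\ra X\xra{v_X}X^{-}\ra P[1],\qquad X^{+}\xra{u_X}X\ra I\ra X^{+}[1] \]
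with $P,I\in\T^{\p}$, $X^{-}\in\T^{\le-1}$ and $X^{+}\in\T^{\ge1}$, such that the following hold.
\begin{enumerate}[\rm(1)]
\item For $S\in\sss$, the space $\Hom_{\T}(P,S[j])$ is zero if $j>0$, and is a quotient of $\Hom_{\T}(X,S[j])$ if $j\le0$.
\item If $X\in\zzz$, then $P,I\in\U^{\p}$ and $X^{-},X^{+}\in\zzz$.
\end{enumerate}
\end{Prop}

\begin{proof}
By (CY2), there is a triangle $Y\xra{a}P\ra X\ra Y[1]$ with $Y\in\T^{\le0}$ and $P\in{}^{\perp}(\T^{\le-1})\subset\T^{\p}$. Removing an invertible summand of $a$ does not change its cone, so by (K1) we may assume that $a$ is radical. Put $X^{-}=Y[1]$. The second triangle is constructed dually.

(1) For $j>0$ we have $S[j]\in\T^{\le-1}$, and for $j<0$ we have $\Hom_{\T}(Y,S[j])=0$. This settles $j\neq0$. For $j=0$, we must show that $ba=0$ for every $b:P\ra S$. Suppose $ba\neq0$. Then $\h^0(ba)$ is nonzero, hence an epimorphism onto the simple object $S$. So the cone of $ba$ lies in $\T^{\le-1}\subset P^{\perp}$, and therefore $b=bac$ for some $c:P\ra Y$. Since $1-ac$ is invertible, we get $b=0$, a contradiction.

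(2) If $X\in\zzz$, then (1) gives $\Hom_{\T}(P,\rrr[j])=0$ for all $j$, that is, $P\in\U^{\p}$. Hence $X^{-}\in\zzz\ast\U^{\p}\subset\zzz$. The assertions on $I$ and $X^{+}$ are dual.
\end{proof}

The second tool computes morphisms in $\T_{\sg}$ between objects that have been moved apart. The statement is \cite[Proposition 6.6]{J}.

\begin{Lem}\label{Lem:compare}
Let $Y\in\T^{\le n}$. The map $\Hom_{\T}(X,Y)\ra\Hom_{\T_{\sg}}(X,Y)$ is surjective if $X\in\T^{\ge n-d}$, and bijective if $X\in\T^{\ge n-d+1}$.
\end{Lem}

\begin{proof}
For $Q\in\T^{\p}$, (CY2) gives a triangle $Q''\ra Q\ra Q'\ra Q''[1]$ with $Q''\in{}^{\perp}(\T^{\le n})\subset\T^{\p}$ and $Q'\in\T^{\le n}$. Then $Q'\in\T^{\p}$, and every morphism $Q\ra Y$ factors through $Q'$. By (CY1), we have $\Hom_{\T}(X,Q'[j])\cong D\Hom_{\T}(Q'[j+d],X)$, which vanishes for $X\in\T^{\ge n-d-j+1}$. Take $j=1$ and $j=0$ and apply Lemma \ref{Lem:Verdier}.
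\end{proof}

\section{From SMC reduction to SMS reduction}

The quotient functor $\pi:\T\ra\T_{\sg}$ inverts every morphism whose cone lies in $\U^{\p}$. So its restriction to $\zzz$ induces an additive functor
\[ F:\U_{\sg}=\zzz/\U^{\p}\longrightarrow\T_{\sg}. \]
The precise form of Theorem \ref{Thm:intro} is as follows.

\begin{Thm}\label{Thm:main}
The subcategory $(\T_{\sg})_{\rrr}$ of $\T_{\sg}$ is admissible, its shift and triangles make it a triangulated category, and $F$ gives a triangle equivalence $\U_{\sg}\xra{\simeq}(\T_{\sg})_{\rrr}$.
\end{Thm}

\begin{proof}
(1) \emph{$F$ is fully faithful.} Let $X,Y\in\zzz$. By Proposition \ref{Prop:trunc} (2), the morphisms $u=u_X:X^{+}\ra X$ and $v=v_Y:Y\ra Y^{-}$ belong to $\zzz$ and are invertible in $\U_{\sg}$. By Lemma \ref{Lem:compare}, $\pi$ is bijective on $\Hom_{\T}(X^{+},Y^{-})$.

Given $\varphi:X\ra Y$ in $\T_{\sg}$, we can thus write $v\varphi u=\pi(g)$, and then $\varphi=F(v^{-1}gu^{-1})$. So $F$ is full. If $f:X\ra Y$ in $\zzz$ satisfies $\pi(f)=0$, then $vfu=0$ in $\zzz$, so $f=0$ in $\U_{\sg}$. Every morphism of $\U_{\sg}$ is a morphism of $\zzz$ followed by an isomorphism, so $F$ is faithful.

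\smallskip
(2) \emph{$F$ takes values in $(\T_{\sg})_{\rrr}$.} Let $X\in\zzz$, $R\in\rrr$ and $0\le i\le d+1$. Lemma \ref{Lem:compare}, with $n=-1$ and with $n=d+1$, gives surjections
\[ \Hom_{\T}(R[i],X^{-})\ra\Hom_{\T_{\sg}}(R[i],X),\qquad \Hom_{\T}(X^{+},R[-i])\ra\Hom_{\T_{\sg}}(X,R[-i]). \]
Their sources vanish because $X^{-},X^{+}\in\zzz$. Hence
\begin{equation}\label{eq:vanish}
\Hom_{\T_{\sg}}(\rrr[i],X)=0=\Hom_{\T_{\sg}}(X,\rrr[-i])\qquad\text{for }0\le i\le d+1.
\end{equation}

\smallskip
(3) \emph{$F$ is dense in $(\T_{\sg})_{\rrr}$.} Let $X\in\T$ with $\pi(X)\in(\T_{\sg})_{\rrr}$. Replacing $X$ by $X^{+}$, we may assume $X\in\T^{\ge1}$. Take the triangle $P\ra X\ra X^{-}\ra P[1]$ of Proposition \ref{Prop:trunc}. It suffices to show $X^{-}\in\zzz$. We have $X^{-}\in\T^{\le-1}\subset{}^{\perp}\rrr[{\le}0]$, so it remains to show that $\Hom_{\T}(R[i],X^{-})=0$ for $R\in\rrr$ and $i\ge0$.

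For $i=0$, Lemma \ref{Lem:compare} with $n=-1$ gives $\Hom_{\T}(R,X^{-})\cong\Hom_{\T_{\sg}}(R,X)=0$. Let $i\ge1$ and put $j=i-d-1\ge-d$. Since $\Hom_{\T}(R[i],X)=0$, the triangle and (CY1) give
\[ \Hom_{\T}(R[i],X^{-})\hookrightarrow\Hom_{\T}(R[i],P[1])\cong D\Hom_{\T}(P,R[j]). \]
Now apply Proposition \ref{Prop:trunc} (1). If $j>0$, then $\Hom_{\T}(P,R[j])=0$. If $-d\le j\le0$, then $\Hom_{\T}(P,R[j])$ is a quotient of
\[ \Hom_{\T}(X,R[j])\cong\Hom_{\T_{\sg}}(X,R[j])=0, \]
where the isomorphism is Lemma \ref{Lem:compare} with $n=d$. Thus $X^{-}\in\zzz$.

\smallskip
(4) \emph{$F$ matches the shifts and the triangles.} By (1)--(3), $F:\U_{\sg}\ra(\T_{\sg})_{\rrr}$ is an equivalence. So \eqref{eq:vanish} holds for every object of $(\T_{\sg})_{\rrr}$, in particular with $i=0,1$. Moreover, every arrow of $(\T_{\sg})_{\rrr}$ is isomorphic to $\pi(f)$ for some arrow $f$ of $\zzz$. If $M$ is the cone of $f$ in $\T$, then $\pi(M)$ is the cone of $\pi(f)$, and $\pi$ sends \eqref{eq:tilde} to a triangle
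\[ \pi(H)\ra\pi(M)\ra\pi(\wt M)\ra\pi(H)[1] \]
with $\pi(H)\in\Filt(\pi(\rrr))$ and $\pi(\wt M)\in(\T_{\sg})_{\rrr}$. Hence $(\T_{\sg})_{\rrr}$ is admissible, and this triangle is a choice of \eqref{eq:tilde} for $\pi(M)$.

By Section \ref{Section:recipe}, we get an isomorphism $\pi(\wt M)\cong\wt{\pi(M)}$ which is natural in $M\in\zzz\ast\zzz[1]$ and compatible with $\eta$. For $M=X[1]$ it reads $F(X\sh)\cong F(X)\sh$. This is natural for morphisms of $\zzz$, hence also for fractions. Under these isomorphisms, $F$ sends the standard triangle of $f$ to the standard triangle of $\pi(f)$. Up to isomorphism, the former are all the triangles of $\U_{\sg}$ and the latter are all the triangles of $(\T_{\sg})_{\rrr}$. Since $\U_{\sg}$ is triangulated, so is $(\T_{\sg})_{\rrr}$, and $F$ is a triangle equivalence.
\end{proof}

The following example shows what the construction does for modules.

\begin{Ex}
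Let $A$ be a finite-dimensional symmetric algebra over an algebraically closed field, and let $\sss$ be the set of simple $A$-modules. Then $(\mathsf D^{\rm b}(\mathsf{mod}\,A),\mathsf K^{\rm b}(\mathsf{proj}\,A),\sss)$ is a $0$-CY triple. In Proposition \ref{Prop:trunc}, $X^{-}$ is the part of a minimal projective resolution of $X$ in negative degrees, and $X^{+}$ is the part of a minimal injective resolution in positive degrees. For a module $M$ without nonzero projective summands, we get $M^{+}=(\Omega^{-1}M)[-1]$ and $(M^{+})^{-}=(\Omega M)[1]$. So if $M$ lies in $(\T_{\sg})_{\rrr}$, then step (3) lifts it to the object $(\Omega M)[1]$ of $\zzz$.
\end{Ex}

\end{document}
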